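\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Initialization of NMR Quantum Registers using Long-Lived Singlet States\\ without Exponential Loss of Signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pseudopure states filtered through long-lived singlet states lose about half of their signal with each added qubit. We show that this loss disappears if the triplets are allowed to rethermalize between gates, even though all of them relax together and no qubit is isolated from the bath. For ideal singlets, and for $n=2$ and every even $n\ge6$, we find the optimal pseudopure polarization of $n$ spins exactly. It lies between $(1-e^{-\eps})/2$ and $1-e^{-\eps}$, where $\eps$ is the Zeeman energy in units of $k_BT$, and it can be approached in polynomial time with nearest-neighbor gates. For a finite singlet lifetime we prove a square-root law for the attainable gain, which is tight up to logarithmic factors.
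\end{abstract}

\maketitle

\section{Introduction}

A quantum computation has to begin from a known state of its register \cite{divincenzo}. In nuclear magnetic resonance (NMR) the available state is almost maximally mixed. For $n$ spin-1/2 nuclei of one isotope it is
\begin{equation}
\rho_{\rm eq}=\left(\frac{\ket0\bra0+q\ket1\bra1}{1+q}\right)^{\otimes n},\qquad q=e^{-\eps},\qquad \eps=\frac{\hbar\omega_0}{k_BT},
\end{equation}
with $\eps\sim10^{-4}$ at room temperature. One therefore works with a pseudopure state \cite{cory,gershenfeld},
\begin{equation}
\rho_{\rm pps}=(1-\eta)\frac{\openone}{d}+\eta\ket\psi\bra\psi ,\qquad d=2^n ,
\end{equation}
whose signal is proportional to the polarization $\eta$. Its largest eigenvalue $p$ satisfies $\eta=(dp-1)/(d-1)$.

Such states are commonly made by spatial averaging \cite{cory}, logical labeling \cite{gershenfeld} or temporal averaging \cite{knill}. Roy and Mahesh \cite{roy} introduced a different method, in which the spins are grouped in pairs and spin-locks select the long-lived singlet state \cite{carravetta} of each pair. It needs only nearest-neighbor gates, and they demonstrated it with up to four qubits. Gates, gradients and ideal spin-locks are all unital, however, and cannot raise the largest eigenvalue. They give at most
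\begin{equation}
\eta_{\rm unital}=\frac{d(1+q)^{-n}-1}{d-1}\simeq\frac{n\eps}{2(2^n-1)},
\label{unital}
\end{equation}
which is the familiar exponential loss \cite{warren,zheng}.

Relaxation can overcome Eq.~(\ref{unital}), as has been shown for pseudopure states of two spins \cite{li,zheng}. For larger registers the standard tool is heat-bath algorithmic cooling (HBAC) \cite{boykin}, whose limits are known \cite{schulman,raeisi,rodriguez,clivaz}. It requires qubits that stay isolated while others are reset, and its stronger variants require selective or engineered couplings to the bath \cite{statereset,alhambra}. The closest work to ours is that of Rodin \emph{et al.} \cite{rodin}, who used the singlet of a single pair as the memory and exceeded the unital bound by a factor that is ideally $3/2$. They left open the limit of this kind of cooling, its extension to larger systems, and whether the HBAC bounds apply to it. Running their cycle on every pair of a register multiplies Eq.~(\ref{unital}) by only $3/2$.

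Here we answer these questions within their relaxation model. The obstacle is that a waiting period acts on all pairs at once, so that only one classical bit per pair, singlet or triplet, survives it. We show that this costs nothing in the limit. For $n=2$ and even $n\ge6$ the optimal polarization is
\begin{equation}
\eta_*=\frac{dp_*-1}{d-1},\qquad p_*=\frac{1-q}{1-q^{d}},\qquad \frac{1-q}{2}\le\eta_*\le1-q ,
\label{main}
\end{equation}
and selective resets or perfectly isolated spins would not increase it. For $\eps d\ll1$ this exceeds Eq.~(\ref{unital}) by the factor $(2^n-1)/n$. For large $n$ it is also twice the HBAC limit with one reset spin and $n-1$ isolated spins.

Section~\ref{sec:theory} proves Eq.~(\ref{main}), gives a polynomial-time protocol, and treats finite singlet lifetimes. Section~\ref{sec:examples} works out small registers. All results are analytical.

\section{Singlet States and Register Initialization}
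\label{sec:theory}

\subsection{Singlet states}

Let the register consist of $m=n/2$ pairs. Each pair has the singlet $\ket S=(\ket{01}-\ket{10})/\sqrt2$ and the triplets $\ket{T_+}=\ket{00}$, $\ket{T_0}=(\ket{01}+\ket{10})/\sqrt2$ and $\ket{T_-}=\ket{11}$. In a nearly equivalent pair the triplets relax in a time of order $T_1$, while the singlet population persists for a much longer time $T_S$. A delay between these two scales implements the channel \cite{rodin}
\begin{equation}
\Theta(\rho)=\bra S\rho\ket S\,\ket S\bra S+{\rm tr}(P_T\rho)\,\tau,\qquad
\tau=\frac{\ket{T_+}\bra{T_+}+q\ket{T_0}\bra{T_0}+q^2\ket{T_-}\bra{T_-}}{1+q+q^2},
\end{equation}
where $P_T$ projects on the triplets.

A \emph{reset} will always mean $\Theta^{\otimes m}$, acting on all pairs. A \emph{spin-lock} is the same channel with $q=1$, since the RF field equalizes the triplets. We assume that gates are exact and fast, and that couplings between pairs are refocused during the delays. The singlets are taken to be ideal until Sec.~\ref{sec:finite}.

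We use the product basis built from $S,T_+,T_0,T_-$, in which $\rho_{\rm eq}$ is diagonal. A \emph{sector} is the set of basis states in which a specified set of pairs are triplets and the rest are singlets. There are $\binom ma$ sectors with $a$ triplets, each of dimension $3^a$. A reset preserves the total population of every sector and replaces the distribution inside it by $\tau^{\otimes a}$.

It is convenient to define
\begin{equation}
\theta(k,L)=\frac{1-q^k}{1-q^L},\qquad G(k)=\theta(k,d).
\end{equation}
Concavity gives $\theta(k,L)\ge k/L$. For a function $H$ and $a\le k\le b$, define the interpolation
\begin{equation}
I_{a,b}[H](k)=(1-\theta)H(a)+\theta H(b),\qquad\theta=\theta(k-a,b-a).
\end{equation}
Substitution shows that
\begin{equation}
I_{a,b}[H]=H\quad\text{whenever}\quad H(k)=c_0+c_1q^k .
\label{exact}
\end{equation}
In particular this holds for $G$.

\subsection{Bound on the populations}

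Bounds by a geometric distribution are known for several cooling models \cite{raeisi,clivaz,dirr}. The following is the version we need.

\begin{lemma}\label{lem:bound}
Start from $\rho_{\rm eq}$. Allow unital channels, $\Theta$ on any one pair, thermalization of any one spin, and all compositions and mixtures of these. Then the $k$ largest eigenvalues of the state always sum to at most $G(k)$, for every $k$.
\end{lemma}

\begin{proof}
Call a probability vector admissible if any $k$ of its entries sum to at most $G(k)$. Suppose that $\ell$ entries of an admissible vector, of total $Y$, are redistributed in the ratios $1:q:\dots:q^{\ell-1}$. Consider $k$ entries afterwards. Let $i$ of them be among these $\ell$, and let the other $k-i$ have total $X$. With $\theta=\theta(i,\ell)$, their sum is at most
\[
X+\theta Y=(1-\theta)X+\theta(X+Y)\le(1-\theta)G(k-i)+\theta G(k-i+\ell)=G(k),
\]
by Eq.~(\ref{exact}). So the new vector is admissible.

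Applying $\Theta$ to one pair gives a state of the form $\ket S\bra S\otimes\rho_S+\tau\otimes\rho_T$. Let $\ket u$ and $\ket v$ be eigenbases of $\rho_S$ and $\rho_T$. The diagonal of the input in the basis $\{\ket{S,u},\ket{T_i,v}\}$ is majorized by its spectrum, and hence admissible. The output spectrum follows from that diagonal by one redistribution with $\ell=3$ for each $v$. Thermalizing one spin is treated in the same way with $\ell=2$.

Unital channels and mixtures preserve admissibility by majorization and convexity. Finally, $\openone/d$ is admissible, and thermalizing its spins one by one gives $\rho_{\rm eq}$.
\end{proof}

The case $k=1$ gives $p\le p_*$ and $\eta\le\eta_*$. To check the inequalities in Eq.~(\ref{main}), use $1/p_*=\sum_{j=0}^{d-1}q^j$ to write
\begin{equation}
\eta_*=\frac{1-q}{d-1}\sum_{j=1}^{d-1}G(j),
\end{equation}
and insert $j/d\le G(j)\le1$.

\subsection{Conversion to a pseudopure state}

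Once one population is large, the others must be made equal. Temporal averaging does this \cite{knill}. For completeness we show that spin-locks can also do it in a single scan.

\begin{lemma}\label{lem:equal}
There is a sequence of $n-1$ spin-locks and ${\rm poly}(n)$ nearest-neighbor gates that takes any diagonal state to a pseudopure state along $\ket S^{\otimes m}$, without changing the population of $\ket S^{\otimes m}$.
\end{lemma}

\begin{proof}
Let $A_j$ be the set of basis states in which pair $j$ is the last triplet pair. It is a union of sectors and has $3\cdot4^{j-1}$ elements. Let $U_j$ act on the span of $A_j$ by a $4\times4$ Fourier matrix on each of the pairs $1,\dots,j-1$, and as the identity elsewhere. If the state is diagonal within $A_j$, then $U_j$ followed by a spin-lock equalizes the populations in $A_j$. One spin-lock thus equalizes $A_1$.

Suppose that the $4^{j-1}-1$ states of $B=A_1\cup\dots\cup A_{j-1}$ have a common population $u$. Equalize $A_j$, to a common value $v$. For each state of $B$, rotate pair $j$ from $S$ towards $T_0$ with transition probability $t=3\cdot4^{j-1}/(4^j-1)\le1$. The state is still diagonal within $A_j$, so we can equalize $A_j$ again. The new values are
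\[
u-t(u-v)\qquad\text{and}\qquad v+t(u-v)\frac{4^{j-1}-1}{3\cdot4^{j-1}},
\]
and they are equal. Induction on $j$ uses $2m-1$ spin-locks in all.

After $S$ is encoded as $00$ in each pair, every gate above is a product of $O(n)$ multiply controlled one- and two-qubit gates. These have circuits of polynomial size without ancillas \cite{barenco}.
\end{proof}

A two-qubit gate on each pair then turns $\ket S^{\otimes m}$ into a computational basis state, as in Ref.~\cite{roy}.

\subsection{Initializing NMR registers}

We now show that Lemma~\ref{lem:bound} can be saturated with simultaneous resets alone. Inside a large sector, a reset leaves a distribution much flatter than the geometric one. We therefore use large sectors only to store total populations, and let the smaller ones move population between them.

Arrange the $d$ populations in a row of cells, and let $F(k)$ be the sum of the first $k$. The window $[a,b]$ consists of the cells $a+1,\dots,b$. A \emph{layout} assigns basis states to cells so that each sector fills a window, in order of decreasing thermal weight. A \emph{step} is a permutation gate, which loads the population of each cell into the state assigned to it by a chosen layout, followed by a reset. A step leaves $F$ unchanged at all sector boundaries. Inside a three-state sector occupying $[a,a+3]$, it replaces $F$ by $I_{a,a+3}[F]$.

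Call a collection $\mathcal C$ of sectors, of total dimension $L$, a \emph{$(\gamma,N)$-pump} if it has the following property. For any window $[a,a+L]$ and any target $k$ in it, some sequence of at most $N$ steps, with $\mathcal C$ filling the window, gives
\begin{equation}
F(k)\ge I_{a,a+L}[F](k)-\gamma .
\label{pump}
\end{equation}
The same sequence must work for every initial probability vector and every fixed placement of the other sectors outside the window. Note that it does not change $F(a)$ or $F(a+L)$. A single three-state sector is a $(0,1)$-pump.

A pump can be enlarged by sliding it back and forth past other sectors. The iteration is a discrete form of Schwarz's alternating method for boundary value problems \cite{schwarz}.

\begin{lemma}\label{lem:extend}
Let $\mathcal C$ be a $(\gamma,N)$-pump of dimension $L$. Take $r\ge1$ further disjoint collections of sectors, called bundles, whose dimensions satisfy $0<h\le s_i\le L-h$. Put $L'=L+\sum_is_i$. For every integer $K\ge1$, the union of $\mathcal C$ and the bundles is a $(\gamma',N')$-pump with
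\begin{equation}
\gamma'=2e^{-Kh^2/2L'^2}+4rK\gamma,\qquad N'=4rKN .
\end{equation}
\end{lemma}

\begin{proof}
Shift the origin so that the union occupies $[0,L']$, and put $t_0=0$ and $t_i=s_1+\dots+s_i$. In position $i$, the bundles $1,\dots,i$ lie in order to the left of $\mathcal C$, and the others lie in order to its right. Then $\mathcal C$ occupies $[t_i,t_i+L]$. We call the points
\[
Q_i=\{t_0,\dots,t_i\}\cup\{t_i+L,\dots,t_r+L\}
\]
the marks of position $i$. They are sector boundaries, so running $\mathcal C$ in position $i$ does not change $F$ there.

The only point of $Q_{i+1}$ outside $Q_i$ is $t_{i+1}$, and the only such point of $Q_{i-1}$ is $t_{i-1}+L$. Each lies in the window of $\mathcal C$, at distance at least $h$ from both ends. A \emph{move} to a neighboring position runs $\mathcal C$ with the new mark as its target, and then changes the position. A \emph{sweep} consists of the $2r$ moves from position $0$ to position $r$ and back.

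Consider the deficit $E=I_{0,L'}[F]-F$. It vanishes at $0$ and $L'$, and is at most $1$. Since $I_{0,L'}[F]$ has the form $c_0+c_1q^k$, Eqs.~(\ref{exact}) and (\ref{pump}) show that a run on $[a,b]$ with target $k$ gives
\begin{equation}
E(k)\le I_{a,b}[E](k)+\gamma .
\label{update}
\end{equation}
We compare $E$ with $w(k)=2-k^2/L'^2$, which lies between $1$ and $2$. For a move, write $\theta=\theta(k-a,b-a)$ and $\bar k=(1-\theta)a+\theta b$. Then $\bar k\ge k\ge0$, so
\[
(1-\theta)a^2+\theta b^2=k^2+2k(\bar k-k)+(1-\theta)(k-a)^2+\theta(b-k)^2\ge k^2+h^2 .
\]
It follows that
\begin{equation}
I_{a,b}[w](k)\le\kappa\,w(k),\qquad\kappa=1-h^2/2L'^2 .
\label{contract}
\end{equation}

Suppose that $E\le Xw+Y$ on $Q_0$ at the start of a sweep, with $X,Y\ge0$. By Eqs.~(\ref{update}) and (\ref{contract}) and induction, after $j$ moves all current marks satisfy $E\le Xw+Y+j\gamma$. Those created during the sweep satisfy the same bound with $\kappa X$ in place of $X$. At the end, every mark except $0$ and $L'$ has been created on the way back. A sweep therefore replaces $(X,Y)$ by $(\kappa X,Y+2r\gamma)$.

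Start with $(X,Y)=(1,0)$ and perform $K$ sweeps. The windows $[t_i,t_i+L]$ cover $[0,L']$, so at most $r$ further moves bring any desired target $k$ into the window of $\mathcal C$. One more run gives
\[
E(k)\le2\kappa^K+(2rK+r+1)\gamma .
\]
The number of runs is at most $2rK+r+1\le4rK$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $n=2$, or let $n\ge6$ be even, and let $\eps>0$. Starting from $\rho_{\rm eq}$ and using gates, resets and spin-locks, the supremum of the population of any prescribed $k$-dimensional subspace is $G(k)$. The supremum of the polarization of an exact pseudopure state is $\eta_*$.
\end{theorem}

\begin{proof}
The upper bounds are Lemma~\ref{lem:bound}. For the lower bounds, start with one three-state sector. Add the all-singlet sector, and then the remaining sectors one at a time in order of increasing dimension.

Each new sector has dimension at most $L-1$, where $L$ is the dimension already assembled. This is clear for the all-singlet sector ($L=3$) and for the other three-state sectors ($L\ge4$). For a sector with $a+1$ triplets, where $1\le a\le m-1$ and $m\ge3$, we have
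\[
L\ge1+\binom ma3^a\ge1+3^{a+1}.
\]
So Lemma~\ref{lem:extend} applies at every stage with $r=h=1$. If pumps with arbitrarily small $\gamma$ exist at one stage, they exist at the next: choose $K$ large first, and then $\gamma$ small.

The whole register is thus a pump with arbitrarily small $\gamma$. Since $F(0)=0$ and $F(d)=1$, Eq.~(\ref{pump}) reads $F(k)\ge G(k)-\gamma$. A final gate maps the first $k$ cells to the prescribed subspace. For the pseudopure state take $k=1$, load the first cell into $\ket S^{\otimes m}$, and apply Lemma~\ref{lem:equal}.
\end{proof}

Other values of $k$ give two useful consequences. With $k=d/2$, the optimal polarization of a single qubit is $\tanh(2^{n-2}\eps)$. HBAC with one reset spin stops at $\tanh(2^{n-3}\eps)$ \cite{raeisi,rodriguez}, so that bound does not apply to singlet cooling. Also, $G(k)\ge1-q^k$. Hence all but $\log_2[\eps^{-1}\ln(1/\delta)]+O(1)$ qubits can be put in a true pure state, with error $\delta\le1/2$.

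\subsection{Number of resets}

Adding sectors one at a time is very slow. We obtain an efficient protocol by adding them in large groups, and by using a small core to purify the other pairs. Moving cooled bits out of a reusable block is a standard device in HBAC \cite{boykin}. From here on $\eps\le1$, and $c,C$ denote positive absolute constants that may change from line to line.

\begin{theorem}\label{thm:fast}
Let $n\ge6$ be even, let $0<\delta\le1$, and put $D=\min\{2^n,\eps^{-1}\ln(n/\delta)\}$. An exact pseudopure state with $\eta\ge(1-\delta)\eta_*$ can be prepared on a chain using
\begin{equation}
N\le nD^3\exp\!\left[C\left(\ln\ln\frac{n}{\eps\delta}\right)^{2}\right]
\label{cost}
\end{equation}
resets, $n-1$ spin-locks, and $N\,{\rm poly}(n,D)$ nearest-neighbor gates.
\end{theorem}

\begin{proof}
\emph{The core.} We first show that, for $0<\gamma\le1$, a register of $s\ge3$ pairs is a $(\gamma,N_s)$-pump with
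\begin{equation}
N_s\le4^{3s}\,[C\ln(4^s/\gamma)]^{C\ln s}.
\label{core}
\end{equation}
Let $\mathcal P_j$ consist of the sectors whose triplets all lie among the first $j$ pairs. Its dimension is $4^j$, and its largest sector has dimension $3^j$. Build $\mathcal P_{\min(s,7)}$ as in Theorem~\ref{thm:exact}. This takes at most $127$ applications of Lemma~\ref{lem:extend}, each with $r=h=1$ and $L'\le4^7$.

For $7\le j<s$, pass from $\mathcal P_j$ to $\mathcal P_{j'}$, where $j'=\min\{s,\lfloor\log_3(4^j/2)\rfloor\}$. Either $j'=s$, or $j'\ge1.26j-1.64$, which implies $j'-6.4\ge1.26(j-6.4)$. So $j'>j$, and the total number of applications of the lemma is $\ell\le C\ln s$.

In such a passage $L=4^j$. The new sectors have dimension at most $L/2$ each, and at least $3L$ in total. Fill each bundle with sectors until its dimension reaches $L/8$, and add any remainder to the last full bundle. All bundles then have dimensions between $L/8$ and $3L/4$. Thus $h=L/8$ is allowed, and $r\le8L'/L$.

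Fix $Z\ge1$ and take $K=\lceil2ZL'^2/h^2\rceil$ in every application. Then $4rK\le CZ(L'/L)^3$. The ratios $L'/L$ telescope, so $N_s\le(CZ)^\ell4^{3s}$. Each application raises the ratio $\gamma/N$ by at most $2e^{-Z}$, so the final error is at most $2\ell N_se^{-Z}$.

Choose $Z=C'\ln(4^s/\gamma)$ with $C'$ a sufficiently large constant. Since $Z\ge s$, we have $\ln[2\ell(CZ)^\ell]=O(\ln^2Z)$, which is at most $Z/2$ for large $C'$. Also $Z/2\ge\ln(4^{3s}/\gamma)$. The error is therefore at most $\gamma$, which proves Eq.~(\ref{core}).

\emph{The remaining pairs.} Put $\gamma=\delta(1-q)/16m$. Let $s$ be the least integer $s\ge3$ with $q^{4^{s-1}}\le\delta/16m$, or let $s=m$ if that is smaller. Then $4^s=O(D)$. Call the first $s$ pairs the core. Under gates on the core and resets, its marginal distribution evolves exactly as in a register of $s$ pairs.

Repeat the following $m-s$ times.
\begin{enumerate}
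\item Run the core pump with target $4^{s-1}$.
\item Load the first $4^{s-1}$ cells into the core states in which pair $s$ is a singlet.
\item Move that pair to the far end of the chain by swaps, shifting the pairs $s+1,\dots,m$ back by one place.
\end{enumerate}
Equation~(\ref{pump}) holds for every input, so each exported pair fails to be a singlet with probability at most $q^{4^{s-1}}+\gamma\le\delta/8m$. Exported singlets are preserved by resets and swaps. At the end, all pairs outside the core are singlets with probability at least $1-\delta/8$.

Now run the core pump with target $1$, and load the first cell into the all-singlet state of the core. Conditioned on the other pairs being singlets, this state receives population at least $\theta(1,4^s)-\gamma\ge p_*-\gamma$.

If $s=m$, the population $p$ of $\ket S^{\otimes m}$ therefore satisfies $p_*-p\le\gamma$. If $s<m$, then $q^d\le1/2$, so $p_*\le2(1-q)$ and $p_*-p\le\delta(1-q)/4+\gamma$. In both cases $p_*-p\le3\delta(1-q)/8$. After Lemma~\ref{lem:equal},
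\[
\eta_*-\eta=\frac{d}{d-1}(p_*-p)\le\frac{\delta(1-q)}2\le\delta\eta_* .
\]
The core pump is run at most $m$ times, so Eq.~(\ref{core}) gives Eq.~(\ref{cost}). Every permutation acts on the core alone and needs ${\rm poly}(4^s)$ nearest-neighbor gates \cite{barenco}.
\end{proof}

\subsection{Finite singlet lifetime}
\label{sec:finite}

Finite relaxation times are known to restrict HBAC \cite{brassard}, and they restrict the present method too. Suppose that a delay $t\gg T_1$ shrinks the deviation of each singlet population from $1/4$ by the factor $1-\lambda=e^{-t/T_S}$. We model this by replacing $\Theta$ with the leaky reset $\Theta\circ\Delta_\lambda$, where
\begin{equation}
\Delta_\lambda(\rho)=(1-\lambda)\rho+\lambda\,{\rm tr}(\rho)\,\openone/4 .
\end{equation}
If the spin-locks leak in the same way, the output of Theorem~\ref{thm:fast} changes by at most $(N+n)m\lambda$ in trace distance. A lifetime polynomial in $n$, $1/\eps$ and $1/\delta$ is therefore sufficient.

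The next theorem describes what can be achieved with a given lifetime. It concerns the largest eigenvalue $p$, which temporal averaging converts into $\eta=(dp-1)/(d-1)$. For comparison, $\ln(dp)\simeq n\eps/2$ in equilibrium.

\begin{theorem}\label{thm:sqrt}
Let $n$ be even. Allow at most $N$ leaky resets and arbitrary unital operations, and put $R=\min\{N+1,1/\lambda\}$. Every protocol starting from $\rho_{\rm eq}$ obeys
\begin{equation}
\ln(dp)\le0.68\,n\eps\sqrt R .
\label{sqrtup}
\end{equation}
Conversely, if $n\ge C\ln(2R)$ and $\eps\sqrt R\le1$, some protocol reaches
\begin{equation}
\ln(dp)\ge\frac{c\,n\eps\sqrt R}{\ln^{3/2}(2R)} .
\label{sqrtlow}
\end{equation}
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $f$ be $d$ times the vector of eigenvalues, and let $\|f\|_\alpha=(d^{-1}\sum_if_i^\alpha)^{1/\alpha}$. We follow a constant $A$ for which
\begin{equation}
\ln\|f\|_\alpha\le A(\alpha-1)\qquad\text{for all }\alpha>1 .
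\label{norm}
\end{equation}
Unital operations preserve Eq.~(\ref{norm}). So does taking the diagonal in the product basis, and a leaky reset depends only on that diagonal.

Let $\psi(x)=\ln[(1+2\cosh x)/3]$. Then $\psi''=(4+2\cosh x)/(1+2\cosh x)^2\le2/3$. The function $\psi(x)-x^2/3$ is thus concave and vanishes at $0$, which gives
\[
\ln\Big[\tfrac13\sum_i(3\tau_i)^\alpha\Big]=\psi(\alpha\eps)-\alpha\psi(\eps)\le\alpha(\alpha-1)\eps^2/3 .
\]
Here $\tau_i$ are the three triplet weights. In a sector with $a\le m$ triplets, $\Theta^{\otimes m}$ replaces $f$ by its sector average times $(3\tau)^{\otimes a}$. By Jensen's inequality, it raises $A$ by at most $m\eps^2/3$. The same calculation with $\ln\cosh(x/2)$ in place of $\psi$ shows that $\rho_{\rm eq}$ satisfies Eq.~(\ref{norm}) with $A=m\eps^2/4$.

To treat the leak, label the four states of a pair by two bits, and put $\sigma=\sqrt{1-\lambda}$. On populations, $\Delta_\lambda$ is the composition of two maps. The first flips each bit independently with probability $(1-\sigma)/2$. The second flips both bits together with that probability. Indeed, their composition multiplies each of the three nonconstant parity functions by $\sigma^2$. The second map is doubly stochastic.

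The Bonami--Beckner inequality \cite{bonami,beckner} states that the first map $\mathcal N_\sigma$, applied to any number of bits, satisfies $\|\mathcal N_\sigma f\|_\alpha\le\|f\|_\beta$ when $\beta-1=\sigma^2(\alpha-1)$. The leak therefore multiplies $A$ by $1-\lambda$, and throughout the protocol we may take
\[
A=\frac{m\eps^2}3R\ \ge\ \frac{m\eps^2}3\sum_{i=0}^N(1-\lambda)^i .
\]
Since $\|f\|_\alpha\ge(dp)\,d^{-1/\alpha}$, the choice $\alpha=1+\sqrt{(\ln d)/A}$ gives
\[
\ln(dp)\le2\sqrt{A\ln d}=n\eps\sqrt{(2\ln2)R/3}.
\]
This proves Eq.~(\ref{sqrtup}).

\emph{Lower bound.} For $R<16$ the equilibrium state suffices. Otherwise put $M_s=\lfloor(4/3)^s\rfloor$, take the largest $s$ with $(s+1)M_s^2\le R$, and write $M=M_s$. Then $M\ge2$, $M^2\le N$, $s=O(\ln R)$ and $M\ge c\sqrt{R/\ln R}$.

Consider a block of $s$ memory pairs and one working pair. List the sectors of the memory by decreasing dimension. All dimensions are powers of $3$ that divide $3^s$, so the partial sums pass through every multiple of $3^s$ below $4^s$. This yields $M$ groups of sectors, each of dimension exactly $3^s$. Rung $j$ consists of the states with the memory in group $j$ and the working pair in a triplet. Its uniform weight is $u=(3/4)^{s+1}\ge3/(8M)$.

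Between leaky resets, exchange $\ket{T_+;\,\text{group }j+1}$ with $\ket{T_-;\,\text{group }j}$, state by state, for all $j<M$. Such ladder swaps are also used in HBAC \cite{clivaz,twosort}. Let $\tau_\pm$ be the weights of $T_\pm$ in $\tau$. The gate lowers the rung index with probability $\tau_+$ and raises it with probability $\tau_-$, except where this would leave the range $1,\dots,M$. The bias $b=\tau_+-\tau_-=2\sinh\eps/(1+2\cosh\eps)$ is at least $\eps/2$.

On rung $j$, define
\[
\varphi=\cos\frac{\pi(j-\frac12)}M,\qquad \chi=b\,\sin\frac\pi M\,\sin\frac{\pi(j-\frac12)}M ,
\]
and set both functions to zero off the rungs. The cosine takes equal values at $j=0,1$ and at $j=M,M+1$, which accounts for the end rungs. By the addition formulas, the gate changes $\langle\varphi\rangle$ by $\langle\chi\rangle-g\langle\varphi\rangle$, where
\[
g=(\tau_++\tau_-)\left(1-\cos\frac\pi M\right)\le\frac5{M^2}.
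\]
Under the uniform distribution, $\varphi$ has mean $0$ and $\chi$ has mean $2ub\cos(\pi/2M)\ge b/(2M)$. Also $0\le\chi\le\pi b/M$.

Put $x=\eps M/200\le1/200$. Suppose that the largest population of the block stays at most $(1+x)4^{-s-1}$ for $M^2$ steps. Its distribution then stays within total variation distance $x$ of uniform. Hence $|\langle\varphi\rangle|\le2x$ and
\[
\langle\chi\rangle\ge\frac b{2M}-\frac{\pi bx}M\ge\frac\eps{8M}=\frac{25x}{M^2}.
\]
The leak applies a doubly stochastic map with probability at most $(s+1)\lambda\le M^{-2}$, and otherwise does nothing. It changes $\langle\varphi\rangle$ by at most $4x/M^2$. The ideal reset does not change $\langle\varphi\rangle$, because $\varphi$ is constant on sectors.

Each step therefore raises $\langle\varphi\rangle$ by at least $(25-10-4)x/M^2$. The total rise is at least $11x$, which contradicts $|\langle\varphi\rangle|\le2x$. So within $M^2$ steps the largest population exceeds $(1+x)4^{-s-1}$.

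Run this procedure in parallel on $\lfloor m/(s+1)\rfloor$ identical blocks, and stop at that step. The state is a product over the blocks and the unused pairs, so
\[
\ln(dp)\ge\left\lfloor\frac m{s+1}\right\rfloor\ln(1+x).
\]
This gives Eq.~(\ref{sqrtlow}).
\end{proof}

By Eq.~(\ref{sqrtup}), reaching $\eta\ge\eta_*/2$ requires both $N+1$ and $1/\lambda$ to be at least $c\min\{2^n,1/\eps\}^2/n^2$. The polynomial dependence on $1/\eps$ in Theorem~\ref{thm:fast} is thus unavoidable.

\section{Examples}
\label{sec:examples}

Table~\ref{tab} compares the ideal polarizations to first order in $\eps$. For HBAC with one reset spin, the spectrum of the isolated spins is majorized by the geometric distribution of ratio $q$ \cite{clivaz}. This gives $p\le(1-q)/[(1+q)(1-q^{d/2})]$. The corresponding $\eta$ is $\eps d/[4(d-1)]$ for $\eps d\ll1$, and about $\eps/2$ for $\eps\ll1\ll\eps d$. In the same two regimes, $\eta_*$ is $\eps/2$ and about $\eps$.

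\begin{table}[h]
\caption{Ideal values of $\eta/\eps$ to first order in $\eps$. The last entry for $n=4$ is an attainable value; the other entries in that row are optimal.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $n=2$ & $n=4$ & $n=6$ & $n=10$\\ \hline
Bound for unital methods, including Ref.~\cite{roy} & $1/3$ & $2/15$ & $1/21$ & $5/1023$\\
Cycle of Ref.~\cite{rodin} on every pair & $1/2$ & $1/5$ & $1/14$ & $5/682$\\
HBAC limit, one reset and $n-1$ isolated spins & $1/3$ & $4/15$ & $16/63$ & $256/1023$\\
Present method & $1/2$ & $13/32$ & $1/2$ & $1/2$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{2-qubit register}

The sectors have dimensions $3$ and $1$. A sweep alternates the triplet between the windows $[0,3]$ and $[1,4]$. Up to the ordering of populations within the triplet, this is the cycle of Rodin \emph{et al.} \cite{rodin}. Lemma~\ref{lem:bound} shows that their factor $3/2$ is optimal in this model.

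\subsection{3-qubit register and other odd sizes}

For odd $n=2m+1$, one spin is unpaired. Suppose first that it keeps its populations during a delay, as in the three-qubit analysis of Ref.~\cite{roy}. Every sector then occurs twice, so for $n=3$ the dimensions are $3,1,1,3$. For $m\ge2$ and $1\le a\le m-1$, a sector with $a+1$ triplets is preceded by at least $2\binom ma3^a\ge4\cdot3^a$ states. The proof of Theorem~\ref{thm:exact} therefore goes through for every odd $n\ge3$, with temporal averaging as the last stage.

If the unpaired spin relaxes, it can simply be left in equilibrium. The largest eigenvalue is then at least half of that for $n-1$ spins. The polarization is smaller by a factor no worse than $(d/2-1)/(d-1)\ge3/7$.

\subsection{4-qubit register}

This is the one even size not covered by Theorem~\ref{thm:exact}. The sectors $3,1,3$ form an arbitrarily accurate pump of dimension $7$, which is too small for Lemma~\ref{lem:extend} to add the nine-state sector. A direct construction still comes close to the bound.

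Write $F(k)=[k+\eps X(k)]/16$ to first order, so that $X(0)=X(16)=0$. An accurate pump on $[a,b]$ sets $X(k)$ equal to the linear interpolation of $X(a)$ and $X(b)$, plus $(k-a)(b-k)/2$. The nine-state sector has the first-order profile $(2,1,1,0,0,0,-1,-1,-2)$. One cell away from either end of its window, it adds $2$ to the linear interpolation.

Place the pump on $[0,7]$ with target $6$, and the nine-state sector on $[7,16]$. This gives
\[
X(6)=\tfrac67X(7)+3,\qquad X(15)=\tfrac19X(7)+2 .
\]
Next take one step with the three-state sectors on $[0,6]$, the nine-state sector on $[6,15]$, and the singlet in the last cell. Then
\[
X(7)\ \longrightarrow\ \tfrac89X(6)+\tfrac19X(15)+2=\tfrac{439}{567}X(7)+\tfrac{44}9 .
\]
Repeating both stages drives $X(7)$ to $693/32$. A final run of the pump on $[0,7]$ with target $1$ gives $X(1)=\tfrac17X(7)+3=195/32$. Hence
\begin{equation}
\eta=\frac{\eps X(1)}{15}=\frac{13}{32}\,\eps
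\end{equation}
to first order. This is about three times the unital bound, and $13/16$ of the bound from Lemma~\ref{lem:bound}.

\section{Conclusions}

Long-lived singlets can initialize a register of any size with a pseudopure polarization of order $\eps$. For $n=2$ and even $n\ge6$ we have found the exact optimum, and shown that simultaneous relaxation of all pairs reaches the same limit as selective relaxation with perfect isolation of the other spins. The optimum can be approached at polynomial cost, using the nearest-neighbor connectivity of the scheme of Roy and Mahesh.

These conclusions assume ideal gates and the triplet reset model. The constants in Theorem~\ref{thm:fast} are large, and the full gain needs singlet lifetimes far beyond present values. At a ratio such as $T_S/T_1\approx29$, measured in Ref.~\cite{rodin}, Theorem~\ref{thm:sqrt} permits only a small constant gain. We have not determined the exact optimum for four spins, or for an odd register whose unpaired spin relaxes. Nor have we closed the gap between the quadratic lower bound and the cubic upper bound on the number of resets. Since Lemma~\ref{lem:extend} uses only the dimensions of the added sectors, it may also apply to other systems whose relaxation conserves symmetry labels.

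\begin{thebibliography}{99}
\bibitem{divincenzo} D. P. DiVincenzo, Fortschr. Phys. \textbf{48}, 771 (2000).
\bibitem{cory} D. G. Cory, A. F. Fahmy, and T. F. Havel, Proc. Natl. Acad. Sci. USA \textbf{94}, 1634 (1997).
\bibitem{gershenfeld} N. A. Gershenfeld and I. L. Chuang, Science \textbf{275}, 350 (1997).
\bibitem{knill} E. Knill, I. Chuang, and R. Laflamme, Phys. Rev. A \textbf{57}, 3348 (1998).
\bibitem{roy} S. S. Roy and T. S. Mahesh, Phys. Rev. A \textbf{82}, 052302 (2010); arXiv:1008.1876.
\bibitem{carravetta} M. Carravetta, O. G. Johannessen, and M. H. Levitt, Phys. Rev. Lett. \textbf{92}, 153003 (2004); M. Carravetta and M. H. Levitt, J. Am. Chem. Soc. \textbf{126}, 6228 (2004).
\bibitem{warren} W. S. Warren, Science \textbf{277}, 1688 (1997).
\bibitem{zheng} W. Zheng, H. Wang, T. Xin, X. Nie, D. Lu, and J. Li, arXiv:1903.03569.
\bibitem{li} J. Li, D. Lu, Z. Luo, R. Laflamme, X. Peng, and J. Du, Phys. Rev. A \textbf{94}, 012312 (2016).
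\bibitem{boykin} P. O. Boykin, T. Mor, V. Roychowdhury, F. Vatan, and R. Vrijen, Proc. Natl. Acad. Sci. USA \textbf{99}, 3388 (2002).
\bibitem{schulman} L. J. Schulman, T. Mor, and Y. Weinstein, Phys. Rev. Lett. \textbf{94}, 120501 (2005).
\bibitem{raeisi} S. Raeisi and M. Mosca, Phys. Rev. Lett. \textbf{114}, 100404 (2015).
\bibitem{rodriguez} N. A. Rodr\'iguez-Briones and R. Laflamme, Phys. Rev. Lett. \textbf{116}, 170501 (2016).
\bibitem{clivaz} F. Clivaz, R. Silva, G. Haack, J. B. Brask, N. Brunner, and M. Huber, Phys. Rev. Lett. \textbf{123}, 170605 (2019).
\bibitem{statereset} N. A. Rodr\'iguez-Briones, J. Li, X. Peng, T. Mor, Y. Weinstein, and R. Laflamme, New J. Phys. \textbf{19}, 113047 (2017).
\bibitem{alhambra} \'A. M. Alhambra, M. Lostaglio, and C. Perry, Quantum \textbf{3}, 188 (2019).
\bibitem{rodin} B. A. Rodin, C. Bengs, A. S. Kiryutin, K. F. Sheberstov, L. J. Brown, R. C. D. Brown, A. V. Yurkovskaya, K. L. Ivanov, and M. H. Levitt, J. Chem. Phys. \textbf{152}, 164201 (2020); the open questions are in the Discussion of arXiv:1912.13246.
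\bibitem{dirr} G. Dirr, F. vom Ende, and T. Schulte-Herbr\"uggen, arXiv:1905.01224.
\bibitem{barenco} A. Barenco \emph{et al.}, Phys. Rev. A \textbf{52}, 3457 (1995).
\bibitem{schwarz} H. A. Schwarz, Vierteljahrsschr. Naturforsch. Ges. Z\"urich \textbf{15}, 272 (1870).
\bibitem{brassard} G. Brassard, Y. Elias, T. Mor, and Y. Weinstein, arXiv:1404.6824.
\bibitem{bonami} A. Bonami, Ann. Inst. Fourier \textbf{20}, 335 (1970).
\bibitem{beckner} W. Beckner, Ann. Math. \textbf{102}, 159 (1975).
\bibitem{twosort} S. Raeisi, M. Kieferov\'a, and M. Mosca, Phys. Rev. Lett. \textbf{122}, 220501 (2019).
\end{thebibliography}

\end{document}
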